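\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[The transmission problem for quasi-linear wave equations]
{A short proof of the transmission theorem for quasi-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andersson and Oliynyk on local
existence, uniqueness and continuation for quasi-linear wave equations whose
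source jumps across a fixed timelike cylinder. A pointwise identity for a
global family of tangential vector fields replaces localization, rescaling and
elliptic theory, and one energy estimate yields both existence and
continuation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The density of a solid planet drops abruptly to zero at its surface. In general
relativity, the metric of such a body therefore satisfies, in harmonic gauge,
wave equations with a discontinuous source, and the usual local existence
theory in $H^s(\R^n)$ does not apply. Moving self-gravitating elastic bodies
were constructed for Newtonian gravity in \cite{AOS11} and for general
relativity in \cite{AOS16}. The relativistic construction treats the matter by
Koch's theory of mixed problems \cite{Koch}. For the metric, it builds on the
study by Andersson and Oliynyk \cite{AO} of the initial value problem
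\begin{align}
\p_\mu\bigl(A^{\mu\nu}(U)\p_\nu U\bigr)&=F(U,\p U)+\chi_\Omega H(U,\p U)
 &&\text{in }[0,T)\times\R^n,\label{wave}\\
(U,\p_tU)|_{t=0}&=(\Ut_0,\Ut_1)&&\text{in }\R^n.\label{data}
\end{align}
The standing assumptions are that
\begin{itemize}
\item[(a)] $\Omega\subset\R^n$ is open, bounded and smoothly bounded, with
characteristic function $\chi_\Omega$;
\item[(b)] $U$ takes values in $\R^N$, the real functions $A^{\mu\nu}$ and the
$\R^N$-valued maps $F$, $H$ are smooth, and $F(0,0)=0$;
\item[(c)] there are $\gamma,\kappa>0$ such that $A^{00}(U)\le-\kappa$ and
$\gamma^{-1}|\xi|^2\le A^{ij}(U)\xi_i\xi_j\le\gamma|\xi|^2$ for all $U$ and
$\xi$.
\end{itemize}

Second derivatives of a solution will in general jump across $\p\Omega$, so
higher regularity is measured separately on the two sides. We set
\[
\Oc=\R^n\setminus\p\Omega,\qquad
\Hc^r=H^r(\Oc)\cap H^{\min\{r,2\}}(\R^n),\qquad
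CX^k(I)=\bigcap_{\ell=0}^kC^\ell(I,\Hc^{k-\ell}),
\]
where $I$ is a time interval. Differentiating \eqref{wave} formally $\ell-2$
times in $t$, and solving for the highest time derivative, defines recursively
functions $\Ut_\ell=\p_t^\ell U|_{t=0}$ on $\Oc$ in terms of the data. The
regularity and \emph{compatibility conditions} on the data are
\begin{equation}\label{compat}
\Ut_\ell\in\Hc^{s+1-\ell},\qquad 0\le\ell\le s.
\end{equation}
Our purpose is to give a simple proof of the main theorem of
\cite{AO}.\footnote{This is Theorem 1.1 there. It is stated for $n\ge3$, and
its continuation clause has $\mathbb{T}^n$ where $\R^n$ is meant. Our $\Hc^r$
and $CX^k([0,T))$ are the spaces $\Hc^{m_r,r}(\R^n)$ and $CX^k_T(\R^n)$ of that
paper.}

\begin{thm}\label{main}
Suppose $n\ge2$, $s>n/2$ is an integer, and $(\Ut_0,\Ut_1)$ satisfies
\eqref{compat}. Then \eqref{wave}--\eqref{data} has a solution
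$U\in CX^{s+1}([0,T))$ for some $T>0$. Moreover, every solution
$U\in CX^{s+1}([0,T))$, $0<T<\infty$, has the following properties.
\begin{itemize}
\item[(i)] It is the only solution in
$CX^2([0,T))\cap\bigcap_{\ell=0}^1C^\ell([0,T),W^{1-\ell,\infty}(\R^n))$.
\item[(ii)] If $\norm{U}_{W^{1,\infty}((0,T)\times\R^n)}<\infty$, it extends
uniquely to a solution in $CX^{s+1}([0,T^*))$ for some $T^*>T$.
\end{itemize}
\end{thm}

The proof in \cite{AO}, whose linear part is adapted in \cite{AOS16}, is the
only one we know of. It differentiates the equation in time alone and regards
the lower time derivatives as the solution of an elliptic system. That system
is inverted by layer potentials and a Neumann series, after the problem has
been localized, flattened, rescaled and moved to a torus. The authors note that
they could not obtain the estimates by differentiating tangentially and
recovering normal derivatives from the equation, and they prove (ii) by a
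second rescaling argument.

We show that tangential differentiation does work, and that it can be done
globally in the original coordinates. We use $n+1$ vector fields $Z_\mu$
tangent to the interface, and write $\Zv u=(u,Z_0u,\dots,Z_nu)$. For a linear
wave operator $L$, a short computation gives an identity
\[
\p^2u=c\,Lu+b\,\p\Zv u
\]
with bounded coefficients. It recovers all derivatives from tangential ones,
and it shows that $\Zv u$ solves a wave system on the whole of $\R^n$. Linear
existence then follows by induction on the order of regularity. The error terms
in the resulting energy estimate all lie under a time integral, so (ii) follows
from the ordinary Moser inequalities in $n+1$ variables.

The ideas we combine have a long history. Solving for normal derivatives at a
non-characteristic boundary is classical for mixed problems, as is the use of
spacetime Sobolev norms; see \cite{RM,Koch,BS}. Commuting with vector fields
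tangent to a hypersurface is the basic device in the theory of conormal waves;
see \cite{Kang} for the quasi-linear case. Gaining regularity by solving the
differentiated equation through successive approximations goes back at least to
Ikawa \cite{Ikawa}, and the non-linear iteration is the standard one
\cite{Majda}, also used in \cite{AO}. Schnaubelt and Spitz \cite{SS} prove an
analogue of Theorem \ref{main} for the Maxwell equations, where the interface
is characteristic, by tangential and normal estimates after localization and
reflection to a half space.

\begin{rem}
No result of \cite{AO}, and no theorem on elliptic, mixed or transmission
problems, is used below. Besides basic Sobolev space theory, we quote only
Moser's inequalities, Stein's extension theorem, Friedrichs' lemma, and the
solvability of the linear Cauchy problem with smooth coefficients and data.
These are stated in the appendices.
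\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Greek coordinate indices run from $0$ to $n$ and Latin ones from $1$ to $n$,
with $x^0=t$ and summation over repeated indices. We write $\p u$ and $\p^2u$
for the spacetime gradient and Hessian, and $\p^\alpha$ for a spacetime
derivative with multi-index $\alpha$. The \emph{Cauchy data} of $u$ are
$(u(0),\p_tu(0))$. Put
\[
S_T=(0,T)\times\R^n,\qquad Q_T=(0,T)\times\Oc.
\]
Derivatives are taken in $Q_T$, that is, separately on each side of the
interface. When an equation is said to hold \emph{in $S_T$}, they are taken in
the sense of distributions on $S_T$.

The integer $s>n/2$ is fixed; note that $s\ge2$. Functions may be vector
valued. Constants may depend on $n$, $s$, $\Omega$, $A$, $F$, $H$ and the
number of components without mention.

\subsection{Function spaces}
At a fixed time we use the norms
\[
\norm{u(t)}_k^2=\sum_{|\alpha|\le k}\norm{\p^\alpha u(t)}_{L^2(\Oc)}^2,
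\]
which include time derivatives. For given $T<\infty$, let $Y^k$ be the space of
$u$ with $\p^\alpha u\in L^\infty((0,T),L^2(\Oc))$ for $|\alpha|\le k$, normed
by the essential supremum of $\norm{u(t)}_k$. Let $CY^k$ be the subspace on
which these derivatives lie in $C([0,T],L^2(\Oc))$. Neither space imposes any
matching across the interface. We abbreviate $CX^k=CX^k([0,T])$.

Integration in time and Sobolev's inequality give
\[
Y^{k+1}\subset CY^k,\qquad Y^s\subset L^\infty(S_T),\qquad
Y^{s+1}\cap H^1(S_T)\subset W^{1,\infty}(S_T).
\]
If $u\in Y^k$ and $\ell<k$, then $\p_t^\ell u$ is continuous in $L^2$ and
essentially bounded in $H^{k-\ell}(\Oc)$, so it belongs to $H^{k-\ell}(\Oc)$ at
every time. Also,
\begin{equation}\label{match}
CX^k=CY^k\cap H^2(S_T)\qquad(k\ge2).
\end{equation}
Indeed, $\Hc^r$ is closed in $H^r(\Oc)$. A function on the right of
\eqref{match} lies in $\Hc^k$ for almost every $t$, hence for every $t$, and
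difference quotients then give $\p_t^\ell u(t)\in\Hc^{k-\ell}$. The other
inclusion is clear.

For $k\ge s$, let $M^k$ consist of the sums of a constant and an element of
$Y^k$. By Lemma \ref{calc}, $M^k$ is an algebra that is closed under
composition with smooth maps, and
\begin{equation}\label{mult}
M^s\cdot Y^k\subset Y^k,\qquad M^{s+1}\cdot CY^k\subset CY^k
\qquad(0\le k\le s).
\end{equation}

\subsection{Time derivatives at $t=0$}
For $g\in Y^j$, we write $g=O(t^j)$ to mean that $\p_t^\ell g(0)=0$ for
$0\le\ell<j$. Differentiation lowers $j$ by at most one. By Leibniz's rule, a
product in $M^s\cdot Y^j$, $j\le s$, is $O(t^j)$ if one of its factors is.

\begin{lem}\label{lift}
Given $g_\ell\in H^{k-\ell}(\Oc)$, $0\le\ell\le k$, there is a function $g$,
belonging to $CY^k$ for every $T$, with $\p_t^\ell g(0)=g_\ell$.
\end{lem}

\begin{proof}
Treat the two sides of $\p\Omega$ separately. Extend $g_\ell$ from one side to
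$H^{k-\ell}(\R^n)$, take $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$, and
define the spatial Fourier transform of $g$ by
\[
\hat g(t,\xi)=\phi(t\langle\xi\rangle)\sum_{\ell=0}^k
\frac{t^\ell}{\ell!}\hat g_\ell(\xi),
\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\]
Since $|\p_t^j(t^\ell\phi(t\langle\xi\rangle))|\le
C\langle\xi\rangle^{j-\ell}$, dominated convergence gives
$g\in C^j(\R,H^{k-j}(\R^n))$ for $j\le k$.
\end{proof}

\section{Linear wave equations}\label{linear}

\subsection{The operator}
Let $L=a^{\mu\nu}\p_\mu\p_\nu$ have real scalar coefficients such that, for
some $\lambda\ge1$,
\begin{equation}\label{hyp}
a^{\mu\nu}=a^{\nu\mu}\in W^{1,\infty}(S_T),\quad a^{00}=-1,\quad
|a^{\mu\nu}|\le\lambda,\quad a^{ij}\xi_i\xi_j\ge\lambda^{-1}|\xi|^2,
\end{equation}
and
\begin{equation}\label{reg}
a^{\mu\nu}\in M^{s+1}.
\end{equation}
Constants written $C_\lambda$ depend on $a$ only through $\lambda$, and do not
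depend on $T$. We start from the ordinary energy inequality, proved in Lemma
\ref{weak} under \eqref{hyp} alone: if $v\in H^1(S_T)$ and $Lv\in L^2$ in
$S_T$, then $v\in CX^1$ and
\begin{equation}\label{energy}
\norm{v(t)}_1\le C_\lambda\Bigl(\norm{v(0)}_1+\int_0^t
\bigl(\norm{Lv}_0+\norm{v}_1+\norm{\p a\,\p v}_0\bigr)\,d\tau\Bigr).
\end{equation}
Here and below, $\p a\,\p v$ stands for the collection of all products of
components.

\begin{rem}\label{jets}
Let $u\in CY^{j+2}$ with $0\le j\le s-1$. Differentiating
\[
\p_t^2u=2a^{0i}\p_i\p_tu+a^{il}\p_i\p_lu-Lu
\]
in time shows that $\p_t^\ell u(0)$, $\ell\le j+2$, is determined by the Cauchy
data of $u$ and the time derivatives of $a$ and $Lu$ of order at most $j$ at
$t=0$.
\end{rem}

\subsection{Tangential vector fields}
Fix $\omega\in C_c^\infty(\R^n,\R^n)$ with $|\omega|\le1$ that equals the
outward unit normal on $\p\Omega$; a cutoff times the gradient of the signed
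distance will do. Set $\omega_0=0$ and
\[
\p_\omega=\omega_i\p_i,\qquad Z_\mu=\p_\mu-\omega_\mu\p_\omega,\qquad
\Zv u=(u,Z_0u,\dots,Z_nu).
\]
In particular, $Z_0=\p_t$.

\begin{lem}\label{tangent}
If $g\in Y^1$, then $Z_\mu g$ is the same whether computed in $Q_T$ or in
$S_T$. Moreover, $Z_i:\Hc^{r+1}\to\Hc^r$ is bounded, and hence
$Z_\mu:CX^{r+1}\to CX^r$.
\end{lem}

\begin{proof}
Let $g\in H^1(\Oc)$ have jump $[g]$ across $\p\Omega$. By the divergence
theorem, the distribution $\p_ig$ on $\R^n$ is the derivative in $\Oc$ plus the
surface measure $[g]\omega_i\,d\sigma$. The surface term in $Z_ig$ is thus
$[g]\omega_i(1-|\omega|^2)\,d\sigma=0$. Since the interface does not move,
$\p_t$ produces no surface term either.

Now let $g\in\Hc^{r+1}$, and let $D$ be a spatial derivative of order at most
$\min\{r,2\}$. Then $Dg\in L^2(\R^n)\cap H^1(\Oc)$, so
$DZ_ig=Z_iDg+[D,Z_i]g$ belongs to $L^2(\R^n)$. The bound in $H^r(\Oc)$ is
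immediate.
\end{proof}

\begin{lem}\label{key}
Suppose \eqref{hyp} holds. There are matrix valued functions $b,c,B,e$ such
that
\begin{align}
\p^2u&=c\,Lu+b\,\p\Zv u,\label{id}\\
L\Zv u&=(\Zv+e)Lu+B\,\p\Zv u\label{sys}
\end{align}
hold in $S_T$ for all $u\in H^2(S_T)$, and in $Q_T$ for all $u\in H^2(Q_T)$.
They satisfy $|b|+|c|\le C_\lambda$ and $|B|+|e|\le C_\lambda(1+|\p a|)$. If
\eqref{reg} also holds, then $b,c\in M^{s+1}$ and $B,e\in M^s$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to a linear combination of the components
$\p_\mu u$, $\p_\mu Z_\nu u$ of $\p\Zv u$, with coefficients polynomial in $a$,
$\omega$ and $\p\omega$. Using $\p_\mu=Z_\mu+\omega_\mu\p_\omega$ twice,
\[
\p_\mu\p_\nu u\equiv\omega_\nu\p_\omega\p_\mu u
\equiv\omega_\mu\omega_\nu\p_\omega^2u,
\qquad\text{so}\qquad
Lu\equiv a^{ij}\omega_i\omega_j\p_\omega^2u.
\]
Applying $\p_\omega$ to $(1-|\omega|^2)\p_\omega u=\omega_iZ_iu$ gives
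$(1-|\omega|^2)\p_\omega^2u\equiv0$. Adding, we find
\[
q\,\p_\omega^2u\equiv Lu,\qquad
q=a^{ij}\omega_i\omega_j+1-|\omega|^2\ge\lambda^{-1}.
\]
This proves \eqref{id}, with $c_{\mu\nu}=\omega_\mu\omega_\nu/q$ and with $b$
polynomial in $a$, $1/q$, $\omega$, $\p\omega$. Under \eqref{reg}, all of these
lie in $M^{s+1}$.

For a smooth vector field $X=z^\sigma\p_\sigma$, the product rule gives
\begin{equation}\label{comm}
LXu=XLu-(Xa^{\mu\nu})\p_\mu\p_\nu u
+2a^{\mu\nu}\p_\mu z^\sigma\,\p_\nu\p_\sigma u+(Lz^\sigma)\p_\sigma u.
\end{equation}
Because $a$ is Lipschitz, this extends by density from smooth $u$ to
$u\in H^2$ as an identity of distributions. Taking for $X$ each of the fields
$Z_\mu$ and substituting \eqref{id} for the second derivatives yields
\eqref{sys}, with the stated properties of $B$ and $e$.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{apriori}
Suppose \eqref{hyp}--\eqref{reg} hold, $1\le k\le s$, $u\in CX^{k+1}$ and
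$f=Lu\in Y^k$. Then
\begin{equation}\label{tame}
\norm{u(t)}_{k+1}\le
C_\lambda\Bigl(\norm{u(0)}_{k+1}+\int_0^t\Rc_k\,d\tau\Bigr),
\end{equation}
where
\[
\Rc_k=\norm{f}_k+\norm{u}_{k+1}
+\sum_{|\alpha|+|\beta|\le k}\norm{\p^\alpha\p a\;\p^\beta\p u}_0.
\]
In particular, with $\rho=1+\norm{\p a}_{Y^s}$,
\begin{equation}\label{rough}
\norm{u(t)}_{k+1}\le C_\lambda e^{C_\lambda\rho t}
\Bigl(\norm{u(0)}_{k+1}+\int_0^t\norm{f}_k\,d\tau\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Since $(s-|\alpha|)+(k-|\beta|)\ge s$ in the sum, Lemma \ref{calc} gives
$\Rc_k\le\norm{f}_k+C\rho\norm{u}_{k+1}$. Thus $\Rc_k$ is bounded, and
\eqref{rough} follows from \eqref{tame} by Gronwall's inequality. It remains to
prove \eqref{tame}. Denote the expression in parentheses there by $\Theta(t)$.

\smallskip
\noindent\emph{Commutation.} Say that a function has \emph{weight $m$} if it is
a linear combination of components of
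\[
\p^\alpha f,\quad a\,\p^\alpha\p u\quad(|\alpha|\le m),\qquad
\p^\alpha\p a\;\p^\beta\p u\quad(|\alpha|+|\beta|\le m),
\]
with coefficients that are fixed polynomials in $\omega$ and its derivatives.
Differentiation raises the weight by one, and the $L^2$ norm of a function of
weight $k$ is at most $C_\lambda\Rc_k$. Let $P$ be a product of $m\le k$ of the
fields $\p_\mu$, $Z_\mu$. By \eqref{comm} and induction on $m$, the function
$LPu$ has weight $m$. Therefore $LPu\in Y^{k-m}$ and
\begin{equation}\label{LP}
\norm{LPu}_{k-m}\le C_\lambda\Rc_k.
\end{equation}

\smallskip
\noindent\emph{Tangential derivatives.} If $P=Z^I$ is a product of $|I|\le k$
fields $Z_\mu$, this induction is valid in $S_T$. Indeed, for $|I|<k$ we have
$Z^Iu\in CX^2$ and $LZ^Iu\in Y^1$, so \eqref{comm} applies to $Z^Iu$ in $S_T$,
and $Z_\mu LZ^Iu$ has no surface term by Lemma \ref{tangent}. We may therefore
apply \eqref{energy} to $Z^Iu$, and \eqref{LP} gives
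\begin{equation}\label{tan}
\norm{Z^Iu(t)}_1\le C_\lambda\Theta(t)\qquad(|I|\le k).
\end{equation}

\smallskip
\noindent\emph{All derivatives.} If $P$ has at most $k-1$ factors, then
\eqref{LP} bounds $\p_tLPu$, so
\begin{equation}\label{low}
\norm{LPu(t)}_0\le\norm{LPu(0)}_0+\int_0^t\norm{\p_tLPu}_0\,d\tau
\le C_\lambda\Theta(t).
\end{equation}
Put $N_j=\sum_{|I|\le k+1-j}\norm{Z^Iu(t)}_j$. For $1\le j\le k$, apply
\eqref{id} to $Pu$, where $P=\p^\alpha Z^I$ with $|\alpha|=j-1$ and
$|I|\le k-j$. This $P$ has at most $k-1$ factors, and
$\norm{\p\Zv Pu}_0\le CN_j$ because $[Z_\mu,\p^\alpha]$ has order at most
$j-1$. With \eqref{low}, we obtain
\[
N_{j+1}\le C_\lambda\bigl(N_j+\Theta(t)\bigr).
\]
Since \eqref{tan} bounds $N_1$ and $N_{k+1}=\norm{u(t)}_{k+1}$, this proves
\eqref{tame}.
\end{proof}

\subsection{Existence and uniqueness}
We encode the data and their compatibility in a function $w$ that solves the
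equation to sufficiently high order at $t=0$. For $t>0$, it need not match
across the interface.

\begin{thm}\label{lin}
Suppose \eqref{hyp}--\eqref{reg} hold, $1\le k\le s$, $f\in Y^k$, and
$w\in CY^{k+1}$ satisfies
\begin{equation}\label{lincompat}
\p_t^\ell w(0)\in\Hc^{k+1-\ell}\quad(0\le\ell\le k),\qquad Lw-f=O(t^{k-1}).
\end{equation}
Then $Lu=f$ in $S_T$ has exactly one solution $u\in CX^1$ with the Cauchy data
of $w$. This solution belongs to $CX^{k+1}$, and $u-w=O(t^{k+1})$.
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{energy} and Gronwall's inequality. Once
$u\in CX^{k+1}$ is known, $u-w=O(t^{k+1})$ follows from Remark \ref{jets}. We
construct $u$ by induction on $k$, for any number of components.

\smallskip
\noindent\emph{The case $k=1$.} Here the Cauchy data lie in
$H^2(\R^n)\times H^1(\R^n)$. Extend $a$ and $f$ continuously so that they are
independent of $t$ for $t\le0$ and for $t\ge T$, and cut off $f$ for large
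$|t|$. Let $a_\ep$, $f_\ep$ be their spacetime mollifications. The $a_\ep$
satisfy \eqref{hyp} with the same $\lambda$, have bounded Lipschitz norms, and
converge uniformly to $a$. The functions $f_\ep(0)$ are bounded in $L^2(\R^n)$.
By Lemma \ref{tangent}, $\Zv f\in L^2(\R^{n+1})$, so Friedrichs' lemma shows
that $\Zv f_\ep$ is bounded in $L^2(S_T)$.

Let $u_\ep$ be the smooth solution of
$a_\ep^{\mu\nu}\p_\mu\p_\nu u_\ep=f_\ep$ with mollified Cauchy data; see
Appendix \ref{weakapp}. The equation bounds $\norm{u_\ep(0)}_2$ independently
of $\ep$. Hence \eqref{sys}, \eqref{energy} and Gronwall's inequality bound
$\Zv u_\ep$ in $CX^1$, and \eqref{id} then bounds $u_\ep$ in $H^2(S_T)$. A weak
limit $u\in H^2(S_T)$ solves $Lu=f$ and has the required Cauchy data. Now
$\Zv u\in H^1(S_T)$, and $L\Zv u\in L^2$ in $S_T$ by \eqref{sys} and Lemma
\ref{tangent}. Lemma \ref{weak} gives $\Zv u\in CX^1$, and \eqref{id} gives
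$u\in CX^2$.

\smallskip
\noindent\emph{From $k-1$ to $k$.} Let $k\ge2$, and let $u\in CX^2$ be the
solution just constructed. By \eqref{sys} and Lemma \ref{tangent},
$v=\Zv u\in CX^1$ solves
\begin{equation}\label{veq}
Lv=g+B\,\p v\quad\text{in }S_T,\qquad g=(\Zv+e)f\in Y^{k-1}.
\end{equation}
It has the Cauchy data of $\Zv w$, because $Lu=Lw$ at $t=0$ implies
$\p_t^2u(0)=\p_t^2w(0)$. Since $B$ is bounded, \eqref{energy} shows that
\eqref{veq} has no other solution in $CX^1$ with these data. We now produce one
in $CX^k$.

The function $v_0=\Zv w\in CY^k$ satisfies
$\p_t^\ell v_0(0)\in\Hc^{k-\ell}$ for $\ell\le k-1$ by Lemma \ref{tangent}. By
\eqref{sys} in $Q_T$,
\[
Lv_0-g-B\,\p v_0=(\Zv+e)(Lw-f)=O(t^{k-2}).
\]
Suppose $v_m\in CY^k$ and $v_m-v_0=O(t^k)$. Then $g+B\,\p v_m\in Y^{k-1}$ by
\eqref{mult}, and $Lv_0-g-B\,\p v_m=O(t^{k-2})$. The induction hypothesis
provides $v_{m+1}\in CX^k$ with
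\[
Lv_{m+1}=g+B\,\p v_m,\qquad v_{m+1}-v_0=O(t^k).
\]
Let $d_m=v_{m+1}-v_m$. For $m\ge1$ we have $d_m\in CX^k$ and
$Ld_m=B\,\p d_{m-1}=O(t^{k-1})$, so $\norm{d_m(0)}_k=0$ by Remark \ref{jets}.
From \eqref{rough} and induction on $m$,
\[
\norm{d_m(t)}_k\le C\int_0^t\norm{d_{m-1}}_k\,d\tau
\le\frac{(Ct)^m}{m!}\norm{d_0}_{Y^k},
\]
where $C$ depends on $a$ and $T$ but not on $m$. Thus $v_m$ converges in $CX^k$
to a solution of \eqref{veq}, which must be $\Zv u$. Finally, \eqref{id} and
\eqref{mult} give $\p^2u=cf+b\,\p\Zv u\in CY^{k-1}$, and $u\in CX^{k+1}$
follows from \eqref{match}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Expanding the divergence and dividing by $|A^{00}(U)|$, we see that for
$U\in H^2(S_T)\cap W^{1,\infty}(S_T)$ equation \eqref{wave} is equivalent to
\begin{equation}\label{normal}
L_UU=G[U],
\end{equation}
where
\[
L_V=a^{\mu\nu}(V)\p_\mu\p_\nu,\qquad
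a^{\mu\nu}=\frac{A^{\mu\nu}+A^{\nu\mu}}{2|A^{00}|},\qquad
G[V]=G_0(V,\p V)+\chi_\Omega G_1(V,\p V),
\]
with $G_0$, $G_1$ smooth and $G_0(0,0)=0$. As $\Omega$ is bounded, Lemma
\ref{calc} gives
\begin{equation}\label{comp}
\norm{\p(a(V))}_{Y^s}+\norm{G[V]}_{Y^s}\le C(\norm{V}_{Y^{s+1}}).
\end{equation}
If $V\in Y^{s+1}\cap H^2(S_T)$, then $a(V)$ satisfies
\eqref{hyp}--\eqref{reg}, and $\lambda$ depends only on a bound for
$\norm{V}_{L^\infty}$.

\subsection{Existence and uniqueness}\label{exist}

By Lemma \ref{lift}, we can fix $W\in CY^{s+1}$ with
$\p_t^\ell W(0)=\Ut_\ell$ for $0\le\ell\le s$. The recursion that defines
$\Ut_2,\dots,\Ut_s$ says precisely that
\begin{equation}\label{W}
L_WW-G[W]=O(t^{s-1}).
\end{equation}
Let
\[
\Dc_T=\{V\in Y^{s+1}\cap H^2(S_T): V-W=O(t^{s+1})\}.
\]

\begin{lem}\label{map}
For every $T>0$, the set $\Dc_T$ is non-empty. If $V\in\Dc_T$, then
$L_VU=G[V]$ in $S_T$ has exactly one solution $U=J(V)\in CX^1$ with the data
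\eqref{data}. It belongs to $CX^{s+1}\cap\Dc_T$, and
$E_0=\norm{J(V)(0)}_{s+1}$ is independent of $V$ and $T$.
\end{lem}

\begin{proof}
Let $V\in\Dc_T$. By the mean value formula, $a(V)-a(W)$ and $G[V]-G[W]$ are
products of matrices in $M^s$ with $(V-W,\p V-\p W)$, so both are $O(t^s)$.
With \eqref{W}, this gives $L_VW-G[V]=O(t^{s-1})$, and Theorem \ref{lin} with
$k=s$, $w=W$ provides $J(V)$. By Remark \ref{jets}, its time derivatives of
order at most $s+1$ at $t=0$ do not depend on $V$.

To find an element of $\Dc_T$, freeze the coefficients at $t=0$. Let
$L_0=a^{\mu\nu}(\Ut_0)\p_\mu\p_\nu$ and $f_\ell=\p_t^\ell(L_0W)(0)$ for
$0\le\ell\le s-2$. By \eqref{W} and Leibniz's rule,
\[
f_\ell=\Bigl(\p_t^\ell G[W]-\sum_{j=1}^\ell\binom{\ell}{j}
\p_t^j\bigl(a^{\mu\nu}(W)\bigr)\,\p_t^{\ell-j}\p_\mu\p_\nu W\Bigr)\Big|_{t=0}.
\]
The first term lies in $H^{s-\ell}(\Oc)$. So do the products, by Lemma
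\ref{calc}, since their factors lie in $H^{s+1-j}(\Oc)$ and
$H^{s-1-\ell+j}(\Oc)$ with $1\le j\le\ell$. Lemma \ref{lift} therefore gives
$f\in Y^s$ with $L_0W-f=O(t^{s-1})$. The solution of $L_0u=f$ from Theorem
\ref{lin} belongs to $\Dc_T$.
\end{proof}

\subsubsection{Boundedness in the high norm}
Let
\[
\Bc_R=\{V\in\Dc_T:\norm{V}_{Y^{s+1}}\le R\},\qquad T\le\min\{1,1/R\}.
\]
For $V\in\Bc_R$, integration of $\p_tV$ gives
$\norm{V}_{L^\infty}\le\norm{\Ut_0}_{L^\infty}+C$, so $\lambda$ can be fixed
independently of $R$ and $T$. By \eqref{rough} and \eqref{comp},
\[
\norm{J(V)}_{Y^{s+1}}\le C_\lambda e^{C(R)T}\bigl(E_0+C(R)T\bigr).
\]
Choose $R$ larger than $C_\lambda E_0$ and than the norm of some element of
$\Dc_1$. Then $\Bc_R$ is non-empty, and $J(\Bc_R)\subset\Bc_R$ for all small
$T$.

\subsubsection{Contraction in the low norm}
Let $V,V'\in CX^1\cap W^{1,\infty}(S_T)$. Suppose $U\in CX^{s+1}$ and
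$U'\in CX^2$ have the same Cauchy data and solve $L_VU=G[V]$ and
$L_{V'}U'=G[V']$. Then
\[
L_{V'}(U'-U)=G[V']-G[V]
+\bigl(a^{\mu\nu}(V)-a^{\mu\nu}(V')\bigr)\p_\mu\p_\nu U.
\]
Lemma \ref{calc} gives
$\norm{(V'-V)\,\p^2U}_0\le C\norm{V'-V}_1\norm{\p^2U}_{s-1}$. By the mean value
theorem, the right-hand side of the equation therefore has $L^2$ norm at most
$C\norm{V'-V}_1$. From \eqref{energy} and Gronwall's inequality,
\begin{equation}\label{diff}
\norm{(U'-U)(t)}_1\le Ce^{Ct}\int_0^t\norm{V'-V}_1\,d\tau,
\end{equation}
where $C$ depends only on bounds for $\norm{U}_{Y^{s+1}}$ and the
$W^{1,\infty}(S_T)$ norms of $V$ and $V'$. For small $T$, it follows that $J$
is a contraction of $\Bc_R$ in the norm of $CX^1$.

The set $\Bc_R$ is closed in $CX^1$. Indeed, by weak compactness the limit of a
convergent sequence in $\Bc_R$ lies in $Y^{s+1}\cap H^2(S_T)$ and obeys the
same bound. The sequence also converges weakly in $H^{s+1}((0,T),L^2)$, which
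preserves the values $\p_t^\ell V(0)$ for $\ell\le s$. Banach's fixed point
theorem now gives $U=J(U)\in CX^{s+1}$, a solution of
\eqref{wave}--\eqref{data}.

\subsubsection{Uniqueness}
By Sobolev's inequality, a solution $U\in CX^{s+1}([0,T))$ belongs to the class
in (i). If $U'$ is another solution in that class, apply \eqref{diff} on any
$[0,T']$, $T'<T$, with $V=U$ and $V'=U'$. Gronwall's inequality gives $U'=U$.

\subsection{The continuation principle}
Let $U\in CX^{s+1}([0,T))$ be a solution with
$\norm{U}_{W^{1,\infty}(S_T)}\le K$. Estimate \eqref{tame} holds for all $t<T$
with $k=s$, $u=U$, coefficients $a(U)$ and $f=G[U]$, and $\lambda$ depends only
on $K$. On each side of the interface, $\p(a(U))$ and
$G[U]-\chi_\Omega G_1(0,0)$ are smooth functions of the bounded quantity
$(U,\p U)$ that vanish at the origin. Lemma \ref{moser} thus gives, for
$T/2\le t<T$,
\[
\norm{\p(a(U))}_{H^s(Q_t)}+\norm{G[U]}_{H^s(Q_t)}
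\le C(K,T)\bigl(1+\norm{U}_{H^{s+1}(Q_t)}\bigr).
\]
The product inequality of the same lemma, applied to the bounded functions
$\p(a(U))$ and $\p U$, controls the sum in $\Rc_s$. Hence
\[
\int_0^t\Rc_s^2\,d\tau\le C(K,T)\Bigl(1+\int_0^t\norm{U}_{s+1}^2\,d\tau\Bigr).
\]
By \eqref{tame} and the Cauchy--Schwarz inequality,
\[
\norm{U(t)}_{s+1}^2\le C\Bigl(1+\int_0^t\norm{U}_{s+1}^2\,d\tau\Bigr)
\qquad(T/2\le t<T),
\]
with $C$ independent of $t$. Since $\norm{U(t)}_{s+1}$ is bounded on $[0,T/2]$,
Gronwall's inequality bounds it on $[0,T)$.

It follows that $U\in\Dc_T$. By Lemma \ref{map}, $U=J(U)$ belongs to
$CX^{s+1}([0,T])$. The formal time derivatives generated by the data
$(U(T),\p_tU(T))$ are then the actual derivatives
$\p_t^\ell U(T)\in\Hc^{s+1-\ell}$, so these data satisfy \eqref{compat}.
Section \ref{exist} provides a solution with these data in $CX^{s+1}([T,T^*])$
for some $T^*>T$. At $t=T$, the time derivatives of the two solutions agree up
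to order $s+1$, since the equation determines them from the same data. The two
solutions therefore join to one in $CX^{s+1}([0,T^*))$, which is unique by (i).
This completes the proof of Theorem \ref{main}. \qed

\section{Discussion and outlook}

The shape of the interface enters the argument through two facts. The fields
$Z_\mu$ are tangent to it, which gives Lemma \ref{tangent}, and it is
non-characteristic, which gives $q>0$ in Lemma \ref{key}. Division by $q$ takes
the place of inverting an elliptic system. It does not require the coefficients
to be nearly constant, so no small parameter is needed. The term $1-|\omega|^2$
keeps $q$ positive away from the interface, so no localization is needed
either.

In the Einstein--elastic system of \cite{AOS16}, the coefficients also depend
on first derivatives of the elastic deformation, which has its own boundary
conditions. We have not examined whether the present method shortens that
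coupled argument.

\appendix

\section{Calculus inequalities}

\subsection{Inequalities at a fixed time}

\begin{lem}\label{calc}
{\rm(i)} Let $p,p',r$ be integers with $0\le r\le\min\{p,p'\}$ and
$p+p'-r>n/2$. Then $\norm{uv}_r\le C\norm{u}_p\norm{v}_{p'}$ for $u\in Y^p$,
$v\in Y^{p'}$. In particular, $H^p(\Oc)\cdot H^{p'}(\Oc)\subset H^r(\Oc)$.

{\rm(ii)} If $k\ge s$ and $\Phi$ is smooth with $\Phi(0)=0$, then
$\norm{\Phi(u)}_k\le C(\norm{u}_k)$ for $u\in Y^k$, where $C(\cdot)$ is
non-decreasing.
\end{lem}

\begin{proof}
The inequalities of H\"older and Sobolev give
$H^j(\Oc)\cdot H^{j'}(\Oc)\subset L^2(\Oc)$ whenever $j,j'\ge0$ and
$j+j'>n/2$. Apply this to each term $\p^\alpha u\,\p^\beta v$,
$|\alpha|+|\beta|\le r$, of Leibniz's formula to obtain (i).

For (ii), $u$ is bounded by Sobolev's inequality, so $|\Phi(u)|\le C|u|$. A
derivative of $\Phi(u)$ of order $j$, $1\le j\le k$, is a sum of terms
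$\Phi^{(m)}(u)\,\p^{\alpha_1}u\cdots\p^{\alpha_m}u$ with
$\sum|\alpha_i|=j$. The first factor is bounded, and repeated use of (i) bounds
the product of the others in the norm $\norm{\cdot}_{k-j}$.
\end{proof}

\subsection{Spacetime inequalities}

\begin{lem}\label{moser}
Let $T/2\le t\le T$ and $g,h\in H^s(Q_t)\cap L^\infty(Q_t)$, and let $\Phi$ be
smooth with $\Phi(0)=0$. Then, with all norms taken on $Q_t$,
\begin{align*}
\norm{\p^\alpha g\,\p^\beta h}_{L^2}&\le
C\bigl(\norm{g}_{L^\infty}\norm{h}_{H^s}
+\norm{g}_{H^s}\norm{h}_{L^\infty}\bigr)\qquad(|\alpha|+|\beta|\le s),\\
\norm{\Phi(g)}_{H^s}&\le C(\norm{g}_{L^\infty})\norm{g}_{H^s}.
\end{align*}
The constants depend on $T$ but not on $t$.
\end{lem}

\begin{proof}
On $\R^{n+1}$ these are Moser's inequalities, which require no relation between
$s$ and the dimension; see \cite[Proposition 2.1]{Majda} or
\cite[Ch.~13, \S3]{Taylor}. Each side of $Q_1$ has a compact Lipschitz
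boundary. By Stein's theorem \cite[Ch.~VI, \S3]{Stein}, it has an extension
operator to $\R^{n+1}$ that is bounded on both $H^s$ and $L^\infty$. This
proves the inequalities on $Q_1$. The dilation of time that maps $Q_t$ to $Q_1$
changes the norms by factors bounded above and below in terms of $T$.
\end{proof}

\section{Weak solutions of wave equations}\label{weakapp}

For $z$ Lipschitz and $g\in L^2$, the distribution $z\,\p g$ means
$\p(zg)-(\p z)g$. In particular, $Lv$ is defined for $v\in H^1$. We use two
classical results.

\emph{Friedrichs' lemma} \cite[Lemma 17.1.5]{Hormander}. Let $\eta_\ep$ be a
standard mollifier on $\R^d$, let $z$ be Lipschitz, and let $g\in L^2(\R^d)$.
Then $z\,\p_j(\eta_\ep*g)-\eta_\ep*(z\,\p_jg)$ has $L^2$ norm at most
$C\norm{\nabla z}_{L^\infty}\norm{g}_{L^2}$, and tends to zero in $L^2$ as
$\ep\to0$.

\emph{The smooth Cauchy problem.} Suppose $a$ satisfies \eqref{hyp} and is
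smooth with all derivatives bounded, and let $H^\infty=\bigcap_mH^m(\R^n)$. For
$f\in C^\infty([0,T],H^\infty)$ and Cauchy data in $H^\infty$, the equation
$Lu=f$ has a solution in $C^\infty([0,T],H^\infty)$. This is the existence
theorem for linear symmetrizable systems \cite[Ch.~2]{BS}, applied to
$(u,\p u)$.

\begin{lem}\label{weak}
Suppose \eqref{hyp} holds, $v\in H^1(S_T)$, and $Lv\in L^2$ in $S_T$. Then
$v\in CX^1$ and \eqref{energy} holds.
\end{lem}

\begin{proof}
First let $v\in H^2(S_T)$, and put
\[
E=\int_{\R^n}\bigl(|\p_tv|^2+a^{ij}\p_iv\cdot\p_jv+|v|^2\bigr)\,dx.
\]
This is comparable to $\norm{v}_1^2$, with constants depending on $\lambda$.
Integration by parts gives
\[
E'=\int_{\R^n}\Bigl(2\bigl(v-Lv-\p_ia^{0i}\,\p_tv-\p_ja^{ij}\,\p_iv\bigr)
\cdot\p_tv+\p_ta^{ij}\,\p_iv\cdot\p_jv\Bigr)\,dx,
\]
so $|E'|\le C_\lambda E^{1/2}(\norm{Lv}_0+\norm{v}_1+\norm{\p a\,\p v}_0)$.
Integrating from $0$ gives \eqref{energy}. Integrating instead from an
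arbitrary time, and averaging over that time, gives
\begin{equation}\label{avg}
\sup_{0\le t\le T}\norm{v(t)}_1\le
C(a,T)\bigl(\norm{v}_{H^1(S_T)}+\norm{Lv}_{L^2(S_T)}\bigr).
\end{equation}

For general $v$, let $v_\ep$ be its mollification in $x$, so that $v_\ep\to v$
in $H^1(S_T)$. Every term of $Lv$ other than $-\p_t^2v$ has the form
$z\,\p_ig$ with $z$ Lipschitz and $g\in L^2$. Friedrichs' lemma at each time,
with dominated convergence, therefore gives $Lv_\ep\to Lv$ in $L^2(S_T)$. In
particular $\p_t^2v_\ep\in L^2$, so $v_\ep\in H^2(S_T)$. By \eqref{avg},
$v_\ep$ is Cauchy in $CX^1$, and \eqref{energy} passes to the limit.
\end{proof}

\end{document}
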